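# The partitioned manifold index theorem at almost every energy, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Dirac-type operator on a complete manifold partitioned by a compact hypersurface $N$. We prove that on every Galois cover, and at almost every energy, the index of $D_N$ is the net von Neumann dimension of the perfectly transmitted scattering states. We then prove a sharp converse. For a generic potential $V$, the absolutely continuous part of $D+V$ consists of exactly $\sup_N|\operatorname{ind}D_N|$ copies of $-i\,d/dx$, and the rest of the spectrum is singular continuous.

## 1. Introduction

### Setting

Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$. Let $D$ be a symmetric first-order elliptic differential operator on a Hermitian bundle $S$. Its symbol $\gamma$ is defined by $\gamma(df)=i[D,f]$, and we assume $\|\gamma(\xi)\|\le C|\xi|$. Then $D$ is essentially self-adjoint and $e^{itD}$ has finite propagation speed, whatever the zeroth-order term [Ch]. We call $D$ *Clifford* if $\gamma(\xi)^2=|\xi|^2$.

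A *potential* is a smooth Hermitian endomorphism of $S$. Potentials form a Fréchet space $\mathcal V$ under locally uniform convergence of all derivatives. We treat sections as half-densities, so that two symmetric operators with the same symbol differ by a potential.

A *partition* is a decomposition $M=M_-\cup M_+$ along a compact, possibly disconnected hypersurface $N$. Let $\nu$ be the unit conormal pointing into $M_+$. We assume that along $N$ the endomorphism $\Gamma=\gamma(\nu)$ has square $1$ and anticommutes with $\gamma(\xi)$ for $\xi\perp\nu$. This is automatic for Clifford operators, and for operators of product form near $N$ as in [Si].

Let $D_N$ be a symmetric operator on $S|_N$ that has symbol $\gamma|_{T^*N}$ and is odd for $\Gamma$. Put
$$k(N)=\operatorname{ind}D_N^+=\operatorname{tr}(\Gamma|\ker D_N).$$

### Previously known results

Roe [Ro] proved that pairing the odd coarse index of $D$ with the partition gives $k(N)$; see also Higson [Hi]. In particular, $k(N)\neq0$ forces $\operatorname{spec}D=\mathbb R$. Siegel's main theorem [Si] is the version for a $G$-cover, with values in $K_*(C_r^*G)$; compare Zadeh [Za]. By Atiyah's $L^2$-index theorem, the canonical trace of that class is $k(N)$.

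Later work treats:

- multi-partitioned manifolds [SZ];
- secondary invariants [PS, Ze];
- noncompact hypersurfaces [BL, EW, HK];
- trace formulas [LT];
- quantitative and uniform versions [HW, Ly].

These results are identities between K-theory classes or traces. They do not determine the spectral type of $D$.

In mathematical physics, Asch, Bourget and Joye [ABJ] proved that a unitary $U$ has full absolutely continuous (a.c.) spectrum if, for some projection $P$, the operator $U^*PU-P$ is trace class and has nonzero index. Their theorem also bounds the multiplicity from below. It has been applied to edge states [BW, BY]. It gives only a lower bound, and it does not apply on infinite covers, where the relevant commutator is not compact.

### New results

Let $\tilde M\to M$ be a $G$-cover with $G$ countable. We use the same letters for lifted objects. The group $G\times\mathbb R$ acts on $\mathcal H=L^2(\tilde M;S)$ through $G$ and $e^{itD}$. It also acts on $L^2(\mathbb R;\mathcal L)$, where $\mathcal L=\ell^2(G)\otimes\ell^2(\mathbb N)$, through $G$ and $e^{it\lambda}$.

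Let $\mathcal H_{\rm reg}$ be the orthogonal complement of the common kernel of all bounded intertwiners $\mathcal H\to L^2(\mathbb R;\mathcal L)$. By separability and polar decomposition it embeds in $L^2(\mathbb R;\mathcal L)$. Hence
$$\mathcal H_{\rm reg}=\int^\oplus_{\mathbb R}\mathcal H_\lambda\,d\lambda$$
with Hilbert $G$-modules $\mathcal H_\lambda\subset\mathcal L$. The space $\mathcal H_{\rm reg}$ lies in the a.c. subspace of $D$. For trivial $G$ it equals that subspace, and $\dim\mathcal H_\lambda$ is the a.c. multiplicity.

**Theorem A (the index theorem at almost every energy).** *The strong limits*
$$P_\pm=\lim_{t\to\pm\infty}e^{itD}\,1_{M_+}\,e^{-itD}$$
*exist on $\mathcal H_{\rm reg}$ and are projections commuting with $G\times\mathbb R$. For almost every $\lambda$, the difference $P_+(\lambda)-P_-(\lambda)$ is of $G$-trace class, and*
$$\operatorname{Tr}_G\big(P_+(\lambda)-P_-(\lambda)\big)=\dim_G\mathcal T^{\to}_\lambda-\dim_G\mathcal T^{\leftarrow}_\lambda=k(N).$$
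*Here $\mathcal T^\to_\lambda=\operatorname{ran}P_+(\lambda)\cap\ker P_-(\lambda)$ and $\mathcal T^\leftarrow_\lambda=\ker P_+(\lambda)\cap\operatorname{ran}P_-(\lambda)$. In particular, $\dim_G\mathcal H_\lambda\ge|k(N)|$ almost everywhere.*

The states in $\mathcal T^\to_\lambda$ come entirely from $M_-$ and go entirely to $M_+$. No product structure or bounded geometry is assumed. For example, the spin Dirac operator of every complete metric on $K3\times\mathbb R$ has a.c. spectrum $\mathbb R$, of multiplicity at least $2$.

Our main result is the converse, which concerns $M$ itself. Put
$$m(D)=\sup_N|k(N)|\in\{0,1,\dots,\infty\},$$
where the supremum runs over all partitions. This number depends only on the symbol.

**Theorem B (sharp converse).** *Let $M$ be noncompact and $D$ Clifford.*

1. *For every $V\in\mathcal V$, the a.c. multiplicity of $D+V$ is at least $m(D)$ almost everywhere.*
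2. *For $V$ in a dense $G_\delta$ subset of $\mathcal V$,*
$$D+V\;\cong\;\Big(-i\frac d{dx}\Big)^{\oplus m(D)}\oplus(\text{an operator with purely singular continuous spectrum}).$$

*Potentials as in (2) exist with support of arbitrarily small volume.*

Thus **some partition has nonzero index if and only if no potential can remove the a.c. spectrum.**

Siegel extends Roe's theorem in two directions: to higher codimension, and from integers to $K_*(C_r^*G)$. Nonvanishing of those finer indices does not force the states found in Theorem A.

**Theorem C.**

1. *The Weyl operator $-i\sigma\cdot\nabla$ on $\mathbb R^3$ has nonzero $3$-partitioned index. For generic $V$, the spectrum of $-i\sigma\cdot\nabla+V$ is $\mathbb R$ and is purely singular continuous.*
2. *The Weyl operator on flat $T^2\times\mathbb R$, with $G=\mathbb Z^2$, has nonzero partitioned index in $K_0(C_r^*\mathbb Z^2)$. For generic $V$, the lift of $D+V$ to $\mathbb R^3$ has $\mathcal H_{\rm reg}=0$.*

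### Methods and credit

For trivial $G$, the lower bound in Theorem A could also be derived from Roe's theorem and [ABJ], and I claim little novelty for that case. The new results are the fibrewise theorem on arbitrary covers and, above all, Theorems B(2) and C.

The proof of Theorem A adapts Rosenblum's and Putnam's arguments from scattering theory [RS]. See [LSSW] for a Kato–Rosenblum theorem in semifinite algebras. The Baire argument in Theorem B follows Simon [Sim], and the barriers in §5 follow Simon and Spencer [SS].

For Schrödinger operators one can start such a Baire argument from confining potentials. These need not exist here: no potential opens even one gap in the spectrum of the Weyl operator. The key step (§4) is that rapidly oscillating potentials in a thin collar can simulate an infinite cylindrical end.

## 2. Local traces

Inner products are linear in the second variable. Choose a fundamental domain $F\subset\tilde M$ whose part over any compact set is relatively compact, and an orthonormal basis $(e_i)$ of $L^2(F;S)$. The formula $\operatorname{Tr}_GT=\sum_i\langle e_i,Te_i\rangle$ defines a normal semifinite trace on the bounded equivariant operators. The norms $\|\cdot\|_1,\|\cdot\|_2$ and the terms "trace class" and "Hilbert–Schmidt" refer to this trace.

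**Lemma 1.** *Let $L$ be a differential operator on $M$ with compactly supported smooth coefficients, or multiplication by a bounded compactly supported function. There are $C,p$ such that*
$$\|Lf(D)\|_1\le C\sup_x(1+|x|)^p|f(x)|$$
*for all rapidly decreasing Borel functions $f$.*

*Proof.* Let $L$ be a differential operator and $p>n/2+\operatorname{ord}L$. The local elliptic estimates are $G$-invariant, so $L(D+i)^{-p}$ is bounded. With Sobolev embedding they give $|L(D+i)^{-p}\psi(x)|\le C\|\psi\|$ on $F$, and the left side vanishes off a fixed subset of $F$ of finite volume. Hence $L(D+i)^{-p}$ is Hilbert–Schmidt.

Choose $b\in C_c^\infty(M)$ with $bL=L$. Then
$$Lf(D)=b(D+i)^{-p}\cdot(D+i)^pLf(D)$$
is a product of two Hilbert–Schmidt operators, which gives the estimate with a larger $p$. If $L$ is a bounded function, write $L=Lb$. ∎

Choose a smooth $\chi:M\to[0,1]$ equal to $1_{M_+}$ outside a compact set, and put $J=i[D,\chi]=\gamma(d\chi)$. The next lemma is a trace form of Roe's theorem. We prove it in our generality, using a cut-and-paste step as in [Hi].

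**Lemma 2.** *For every bounded Borel set $B\subset\mathbb R$, we have $2\pi\operatorname{Tr}_G(J\,1_B(D))=k(N)\,|B|$.*

*Proof.* By Lemma 1 and normality, $\omega(f)=\operatorname{Tr}_G(Jf(D))$ is a tempered measure. For $b\in C_c^\infty(M)$ and compactly supported $f$, cyclicity gives $\operatorname{Tr}_G([D,b]f(D))=0$. So $\omega$ does not depend on $\chi$.

Let $\hat h\in C_c^\infty(\mathbb R)$. By finite propagation, $[h(D),\chi]=[b\,h(D)\,b,\chi]$ for a suitable $b\in C_c^\infty(M)$. This operator is therefore trace class with trace zero. Duhamel's formula
$$[e^{itD},\chi]=\int_0^te^{isD}Je^{i(t-s)D}\,ds$$
and cyclicity give
$$\operatorname{Tr}_G\big(i[h(D),\chi]\,1_{[-R,R]}(D)\big)=\omega(h'1_{[-R,R]}).$$
Letting $R\to\infty$ yields $\omega(h')=0$. Such $h$ are dense in the Schwartz space, so $\omega=\frac{\kappa}{2\pi}d\lambda$ for a constant $\kappa$.

We can compute $\kappa$ using an $f$ with $\int f\ne0$ and with $\hat f$ supported very near $0$. By finite propagation, $\kappa$ is then independent of the cover, and depends only on $D$ near $\operatorname{supp}d\chi$.

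Identify a collar of $N$ with a neighbourhood of $\{0\}\times N$ in $\mathbb R\times N$. The symbols of $D$ and of $D_0=-i\Gamma\partial_r+D_N$ agree along $N$. Interpolating in a thin collar gives a symmetric elliptic operator on $\mathbb R\times N$ that equals $D$ near $r=0$ and $D_0$ for $|r|\ge1$. Placing $\operatorname{supp}d\chi$ first near $r=0$ and then in $\{r>2\}$ shows that $D$ and $D_0$ have the same $\kappa$.

Finally $D_0^2=-\partial_r^2+D_N^2$. For $D_0$, the McKean–Singer formula therefore gives
$$\frac{\kappa}{2\sqrt\pi}=\omega(e^{-x^2})=\frac1{\sqrt{4\pi}}\operatorname{Tr}(\Gamma e^{-D_N^2})=\frac{k(N)}{2\sqrt\pi}.\qquad∎$$

## 3. Proof of Theorem A

Let $\Pi$ be the projection onto $\mathcal H_{\rm reg}$, and write $\varphi_t=e^{-itD}\varphi$. Call $\varphi\in\mathcal H_{\rm reg}$ *tame* if it has bounded spectral support and
$$\sum_{g\in G}\int|\langle\psi,g\varphi_t\rangle|^2dt\le C_\varphi\|\psi\|^2\qquad\text{for all }\psi\in\mathcal H.$$

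Let $(g\epsilon_j)_{g,j}$ be the standard orthonormal basis of $\mathcal L$, and let $p(\lambda)$ be the projection onto $\mathcal H_\lambda$. For bounded Borel sets $B$, the vectors
$$\varphi_j^B(\lambda)=1_B(\lambda)\,p(\lambda)\epsilon_j$$
are tame, by Plancherel's theorem and Bessel's inequality. Their $G$-translates span a dense subspace of $\mathcal H_{\rm reg}$.

If $\varphi$ is tame and $a$ is Hilbert–Schmidt, then
$$\int\|a\varphi_t\|^2dt=\sum_{i,g}\int|\langle a^*e_i,g\varphi_t\rangle|^2dt\le C_\varphi\|a\|_2^2.\tag{1}$$
The integrand on the left is Lipschitz in $t$, so it tends to $0$. By Lemma 1 and density, for every bounded compactly supported function $b$ on $M$,
$$\|b\varphi_t\|\to0\qquad(t\to\pm\infty,\ \varphi\in\mathcal H_{\rm reg}).\tag{2}$$
Lemma 1, (1) and (2) use neither the partition nor the assumption $n\ge2$.

**Step 1: the limits exist.** Put $\chi(t)=e^{itD}\chi e^{-itD}$. Its strong derivative is $J(t)=e^{itD}Je^{-itD}$.

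Let $\varphi$ be tame, with $E\varphi=\varphi$ for $E=1_B(D)$ and $B$ bounded. Write $JE=c^*a$ with $a,c$ Hilbert–Schmidt. For $s<t$ put $X=\chi(t)-\chi(s)$, so that $\|X\|\le1$ and $XE$ is trace class. By (1), the function
$$q(u)=\|X\varphi_u\|^2=\|(\chi(t+u)-\chi(s+u))\varphi\|^2$$
is integrable. Its derivative is $2\operatorname{Re}\langle X\varphi_u,(J(t)-J(s))\varphi_u\rangle$, and
$$\langle X\varphi_u,J(t)\varphi_u\rangle=\langle ce^{-itD}X\varphi_u,\,a\varphi_{u+t}\rangle.$$
Cauchy–Schwarz and (1) give
$$\|X\varphi\|^2\le\int_0^\infty|q'(u)|\,du\le4C_\varphi^{1/2}\|c\|_2\Big(\int_s^\infty\|a\varphi_u\|^2du\Big)^{1/2}.$$
The right side tends to $0$ as $s\to\infty$. So $\chi(t)$ converges strongly on $\mathcal H_{\rm reg}$ as $t\to+\infty$, and likewise as $t\to-\infty$.

By (2) we may replace $\chi$ by $1_{M_+}$. The limits $P_\pm$ intertwine $G\times\mathbb R$, so they take values in $\mathcal H_{\rm reg}$. They satisfy $\langle P_\pm\varphi,P_\pm\psi\rangle=\langle\varphi,P_\pm\psi\rangle$, so they are projections.

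**Step 2: the fibrewise trace.** Put $\Delta=P_+-P_-$, and keep $E=1_B(D)$ and $JE=c^*a$. Let $Z$ be a bounded operator on $\mathcal H_{\rm reg}$ commuting with $G\times\mathbb R$. Extend $Z(\lambda)$ and $\Delta(\lambda)$ by zero to $\mathcal L$.

Put $x_i=\Pi a^*e_i$ and $y_i=\Pi c^*e_i$. For $\varphi=\varphi_j^B$, Plancherel's theorem gives
$$\langle\varphi,Z\Delta\varphi\rangle=\int\langle cZ^*\varphi_t,a\varphi_t\rangle\,dt=2\pi\sum_{i,g}\int_B\langle\epsilon_j,gZ(\lambda)y_i(\lambda)\rangle\langle gx_i(\lambda),\epsilon_j\rangle\,d\lambda.$$
Sum over $j$ and use Parseval's identity. The sums converge absolutely because $\sum_i\|x_i\|\|y_i\|<\infty$. We obtain
$$\sum_j\int_B\langle\epsilon_j,Z(\lambda)\Delta(\lambda)\epsilon_j\rangle\,d\lambda=2\pi\sum_i\langle x_i,EZy_i\rangle=2\pi\operatorname{Tr}_G(JEZ\Pi).$$
Taking $Z=\operatorname{sgn}\Delta$ shows that $\operatorname{Tr}_G|\Delta(\lambda)|$ is locally integrable. Taking $Z=1$ then gives
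$$\int_B\operatorname{Tr}_G\Delta(\lambda)\,d\lambda=2\pi\operatorname{Tr}_G(JE\Pi).\tag{3}$$

**Step 3: the complement of $\mathcal H_{\rm reg}$ contributes nothing.** Put $E'=E(1-\Pi)$ and $T=E'JE'$. We show that $\operatorname{Tr}_GT=0$.

Factor $T=c^*a$ with new Hilbert–Schmidt operators $a=aE'$ and $c=cE'$. For $z=\lambda+i\varepsilon$ put
$$R_z=(D-z)^{-1},\qquad X_z=\sqrt{\varepsilon/\pi}\;aR_z,\qquad Y_z=\sqrt{\varepsilon/\pi}\;cR_z.$$
The identity $R_z^*JR_z=i(\chi R_z-R_z^*\chi)+2\varepsilon R_z^*\chi R_z$ gives $\|Y_z^*X_z\|\le4/\pi<2$. Also $\frac\varepsilon\pi R_zR_z^*=\wp_\varepsilon(D-\lambda)$, where $\wp_\varepsilon$ is the Poisson kernel. So if $I$ is a bounded open interval containing $\bar B$, then
$$\int_I\operatorname{Tr}_G(Y_z^*X_z)\,d\lambda\to\operatorname{Tr}_GT\qquad(\varepsilon\to0).$$

Fix $\eta>0$ and $d\in\mathbb N$, and let $p_d$ be the projection onto the closed span of $\{ge_i:g\in G,\ i\le d\}$. The projections
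$$Q_z=1_{(\eta,\infty)}(p_dX_zX_z^*p_d),\qquad Q_z'=1_{(\eta,\infty)}(X_z^*p_dX_z)$$
have the same trace, and $\|p_dX_z(1-Q'_z)\|_2\le\sqrt{\eta d}$. Splitting $X_z=X_zQ_z'+X_z(1-Q_z')$ gives
$$|\operatorname{Tr}_G(Y_z^*X_z)|\le2\operatorname{Tr}_GQ_z+\|Y_z\|_2\big(\sqrt{\eta d}+\|(1-p_d)X_z\|_2\big).$$
Integrating over $I$ and using Cauchy–Schwarz, we get
$$|\operatorname{Tr}_GT|\le2\limsup_{\varepsilon\to0}\int_I\operatorname{Tr}_GQ_z\,d\lambda+\|c\|_2\Big(\sqrt{\eta d|I|}+\|(1-p_d)a\|_2\Big).\tag{4}$$

We claim that the first term vanishes. Let $Q$ be a weak operator cluster point, as $\varepsilon\to0$, of multiplication by $Q_{\lambda+i\varepsilon}$ on $L^2(I;p_d\mathcal H)$. It is positive and commutes with $G\times\mathbb R$. Consider a finite sum $\xi(\lambda)=\sum_lh_l(\lambda)\xi_l$ with $h_l\in C_c(I)$ and $\xi_l\in p_d\mathcal H$. Since $\eta Q_z\le p_dX_zX_z^*p_d$,
$$\eta\langle\xi,Q\xi\rangle\le\lim_{\varepsilon\to0}\sum_{l,l'}\big\langle a^*\xi_l,(\wp_\varepsilon*(\bar h_lh_{l'}))(D)\,a^*\xi_{l'}\big\rangle=\Big\|\sum_lh_l(D)a^*\xi_l\Big\|^2.$$
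Thus $\sum_lh_l(D)a^*\xi_l\mapsto Q^{1/2}\xi$ defines a bounded intertwiner from an invariant subspace of $\mathcal H_{\rm reg}^\perp$ into $L^2(I;p_d\mathcal H)\subset L^2(\mathbb R;\mathcal L)$. By the definition of $\mathcal H_{\rm reg}$ it vanishes, so $Q=0$. Hence
$$\int_I\operatorname{Tr}_GQ_z\,d\lambda=\sum_{i\le d}\int_I\langle e_i,Q_ze_i\rangle\,d\lambda\to0,$$
which proves the claim. Letting $\eta\to0$ and then $d\to\infty$ in (4) gives $\operatorname{Tr}_GT=0$.

**Step 4: conclusion.** By (3), Step 3 and Lemma 2, $\operatorname{Tr}_G\Delta(\lambda)=k(N)$ almost everywhere.

As in [ASS], the operator $\Sigma=1-P_+-P_-$ anticommutes with $\Delta$ and satisfies $\Sigma^2=1-\Delta^2$. So, in each fibre, $\operatorname{sgn}\Sigma$ conjugates $\Delta$ to $-\Delta$ on $\ker(1-\Delta^2)^\perp$. Only the eigenspaces $\ker(\Delta(\lambda)-1)=\mathcal T_\lambda^\to$ and $\ker(\Delta(\lambda)+1)=\mathcal T_\lambda^\leftarrow$ therefore contribute to the trace. ∎

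## 4. Simulating cylindrical ends by potentials

In §§4–6, $G$ is trivial and $D$ is Clifford. Let $\Omega\subset M$ be a compact connected domain with smooth boundary $N$, and let $K\subset\Omega^\circ$ be compact. Take a collar $(-\delta,0)\times N$ in $\Omega^\circ$ whose closure misses $K$, with metric $dr^2+h_r$. We shrink $\delta$ as needed.

Let $\tau=\tau_r$ be the $h_0$-positive endomorphism of $T^*N$ with $|\tau\xi|_{h_0}=|\xi|_{h_r}$. It is also self-adjoint for $h_r$, and $\tau\to1$ as $r\to0$. Write $\gamma_0=\gamma|_{r=0}$. On the collar, identify $S$ unitarily with the pullback of $S|_N$ in such a way that
$$\gamma(dr)=\Gamma,\qquad\gamma(\xi)=\gamma_0(\tau\xi)\quad(\xi\in T^*N).$$
To obtain this, start with any unitary identification that is the identity at $r=0$, and average it over the Pin group so that it intertwines the two Clifford actions. The average is invertible near $r=0$, and we take its unitary part.

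Put $\beta=\frac1{2(n-1)}$, and write $\operatorname{av}$ for the mean over $\theta\in\mathbb R/2\pi\mathbb Z$.

**Lemma 3.** *There is a smooth $2\pi$-periodic family $u(\theta)$ of automorphisms of $S|_{\Omega^\circ}$, equal to $1$ off the collar and near $r=-\delta$, such that:*

1. $\operatorname{av}(u^*u)=1$.
2. *$u^*\gamma(dr)u$ is independent of $\theta$.*
3. *$\hat\gamma=\operatorname{av}(u^*\gamma u)$ is a Clifford symbol for a complete metric on $\Omega^\circ$. Near $N$, in the coordinate $t=-\log|r|$, it satisfies $\hat\gamma(dt)=\Gamma$ and $\hat\gamma(\xi)=\beta\gamma_0(\xi)$ for $\xi\in T^*N$.*

*Proof.* Inner products of covectors refer to $h_r$. For small $\delta$, the endomorphism
$$Q_0=\Big(n-2+\frac1{|r|}\Big)\frac{\tau^{-1}}{\operatorname{tr}\tau^{-1}}-1$$
of $T^*N$ is positive definite, and $1+\operatorname{tr}Q_0=1/|r|$.

The Bessel function $b(\alpha)=\operatorname{av}\cos(\alpha\cos\theta)$ decreases from $1$ to $0$, with nonzero derivative, between $0$ and its first positive zero. So there is a smooth function $\alpha$ on the collar, with values in that interval, such that
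$$b(\alpha)=\frac{\beta\operatorname{tr}\tau^{-1}}{1+(n-2)|r|}.$$
Indeed, the right side tends to $1/2$ as $r\to0$. These choices give
$$|r|\,b(\alpha)(1+Q_0)=\beta\tau^{-1}.\tag{5}$$

Choose smooth tangential covector fields $X_1,\dots,X_\ell$ on the collar with $\sum_l\langle\xi,X_l\rangle X_l=Q_0\xi$. They are obtained by applying $Q_0^{1/2}$ to local orthonormal frames, multiplied by functions whose squares form a partition of unity on $N$. Let $\zeta(r)\in[0,1]$ be smooth, equal to $0$ near $-\delta$ and to $1$ near $0$. Define
$$Q=\zeta^2Q_0,\qquad w=1+\operatorname{tr}Q,\qquad v=\zeta\sum_{l=1}^\ell\cos((2l-1)\theta)\,X_l,\qquad a=\sqrt{1+|v|^2},$$
$$U=\exp\big(\tfrac i2\zeta\alpha\cos(4\ell\theta)\,\Gamma\big),\qquad u=w^{-1/2}(a+\gamma(v))\,U.$$
Since $(a+\gamma(v))(a-\gamma(v))=1$, the map $u$ is invertible. For tangential $\xi$, the Clifford relations give
$$\begin{aligned}
w\,u^*\Gamma u&=\Gamma,\\
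w\,u^*u&=1+2|v|^2+2a\gamma(v)U^2,\\
w\,u^*\gamma(\xi)u&=\gamma\big(\xi+2\langle\xi,v\rangle v\big)U^2+2a\langle\xi,v\rangle.
\end{aligned}$$
The first line proves assertion 2.

The shift $\theta\mapsto\theta+\pi$ changes the sign of $v$ and fixes $a$ and $U$. So the terms containing $a$ have mean zero. Moreover $\operatorname{av}(2\langle\xi,v\rangle v)=Q\xi$ and $\operatorname{av}(2|v|^2)=\operatorname{tr}Q$. This proves assertion 1.

The factor $\gamma(\xi+2\langle\xi,v\rangle v)$ is a trigonometric polynomial of degree less than $4\ell$. The factor $U^2$ has frequencies only in $4\ell\mathbb Z$, and has mean $b(\zeta\alpha)>0$. So the mean of their product is the product of their means, and
$$\hat\gamma(dr)=w^{-1}\Gamma,\qquad\hat\gamma(\xi)=w^{-1}b(\zeta\alpha)\,\gamma\big((1+Q)\xi\big).$$
Thus $\hat\gamma$ is $\gamma$ composed with an automorphism of $T^*\Omega^\circ$, and so it is Clifford for some metric. Where $\zeta=1$ we have $w=1/|r|$ and $dt=w\,dr$, and (5) gives the formulas in assertion 3. There the metric is $dt^2+\beta^{-2}h_0$, so it is complete. ∎

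**Proposition 4.** *Let $\hat D$ be any symmetric first-order operator on $\Omega^\circ$ that has symbol $\hat\gamma$ and equals $D$ near $K$. There are potentials $V_j$ on $M$, compactly supported in $\Omega^\circ\setminus K$, such that*
$$\langle\varphi',(D+V_j-z)^{-1}\varphi\rangle\to\langle\varphi',(\hat D-z)^{-1}\varphi\rangle$$
*for all nonreal $z$ and all $\varphi,\varphi'\in L^2$ supported in $K$.*

*Proof.* Put $T(\theta)=u(\theta)^*Du(\theta)-\operatorname{av}(u^*Du)$. These operators are symmetric, have mean zero, and vanish off the collar. By Lemma 3(2) they contain no $r$-derivatives, so they commute with functions of $r$.

Substitute $\theta=jr$ in the coefficients of $T$ and in $u$, and call the results $T_j$ and $u_j$. Expanding $T$ in a Fourier series in $\theta$ shows that $T_j$ is symmetric. The symmetric operators $\hat D+T_j$ and $u_j^*Du_j$ have the same symbol $u_j^*\gamma u_j$. Hence
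$$\hat D+T_j=u_j^*(D+V_j')u_j\tag{6}$$
for a potential $V_j'$ on $\Omega^\circ$ that vanishes near $K$. Put $V_j=\zeta_jV_j'$, where the real cutoffs $\zeta_j\in C_c^\infty(\Omega^\circ)$ are eventually $1$ on each compact set.

Fix $\psi\in C_c^\infty(\Omega^\circ;S)$. As is usual in periodic homogenization, we add a corrector to $\psi$. The section
$$F(\theta)=T(\theta)\psi-\big(u(\theta)^*u(\theta)-1\big)\hat D\psi$$
has mean zero and is supported in a fixed compact part of the collar. So $F^\sharp(\theta)=\int_0^\theta F$ is smooth and periodic. Put
$$\psi_j=\psi-\frac ij\,\hat\gamma(dr)^{-1}F^\sharp(jr).$$
The coefficient of $\partial_r$ in $\hat D+T_j$ is $-i\hat\gamma(dr)$. Therefore
$$(\hat D+T_j)\psi_j=\hat D\psi+T_j\psi-F(jr)+O(1/j)=u_j^*u_j\hat D\psi+O(1/j).$$
The errors are uniform and supported in $\operatorname{supp}\psi$, where $u_j^{\pm1}$ are bounded independently of $j$. By (6), for large $j$,
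$$(D+V_j-z)\,u_j\psi_j=u_j(\hat D-z)\psi+O(1/j)\quad\text{in }L^2(M).\tag{7}$$

By Lemma 3(3), $\hat D$ is essentially self-adjoint. Given $\eta>0$, we can therefore choose $\psi$ with $(\hat D-z)\psi=\varphi+e$ and $\|e\|<\eta$. The section $e$ has compact support in $\Omega^\circ$. So $\|u_je\|\to\|e\|$, by Lemma 3(1) and the Riemann–Lebesgue lemma.

We have $u_j\varphi=\varphi$, and $u_j\psi_j=\psi$ on $K$. Apply $(D+V_j-z)^{-1}$ to (7) and pair with $\varphi'$. This gives
$$\limsup_j\big|\langle\varphi',(D+V_j-z)^{-1}\varphi\rangle-\langle\varphi',\psi\rangle\big|\le\frac{\eta\|\varphi'\|}{|\operatorname{Im}z|}.$$
Since also $\|\psi-(\hat D-z)^{-1}\varphi\|\le\eta/|\operatorname{Im}z|$, the proposition follows. ∎

## 5. Spectra of cylindrical models

We use weak unique continuation [Ar]. On a connected manifold, an eigensection of a Clifford operator with smooth coefficients vanishes identically if it vanishes on a nonempty open set. The next lemma is a standard generic vanishing argument; compare [An].

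**Lemma 5.** *Let $A$ be an odd symmetric Clifford operator on a closed connected manifold. After adding an odd potential, we may assume that $\ker A^+=0$ or $\ker A^-=0$.*

*Proof.* Choose the odd potential to minimize $\dim\ker A^+$. Suppose that there are nonzero $s^\pm\in\ker A^\pm$. Define a bundle map $W:S^+\to S^-$ pointwise by $W=s^-\langle s^+,\cdot\rangle$. By unique continuation,
$$\langle s^-,Ws^+\rangle_{L^2}=\int|s^+|^2|s^-|^2>0.$$
For small $\varepsilon\neq0$, the kernel of $A^++\varepsilon W$ is isomorphic to the kernel of its Schur complement $\ker A^+\to\ker A^-$. That map is $\varepsilon$ times the compression of $W$, plus $O(\varepsilon^2)$, so it is nonzero. This contradicts minimality. ∎

Fix a smooth even function $q_*:\mathbb R\to\mathbb R$ with the following property: for each rational $c$ there are $t_l\to\infty$ such that $q_*=c$ on $[t_l-l,t_l+l]$. With $\sigma_1,\sigma_3$ the Pauli matrices, consider
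$$h=-i\sigma_3\partial_t+\mu\sigma_1+q(t)\qquad\text{on }L^2(\mathbb R;\mathbb C^2),\quad\mu\in\mathbb R.$$

**Lemma 6.**

1. *If $q=q_*$ and $\mu\ne0$, then $h$ has no a.c. spectrum.*
2. *If $q(t)=t$ and $\lambda\in\mathbb R$, then no nonzero solution of $h\psi=\lambda\psi$ is square integrable near $+\infty$.*

*Proof.* (1) Suppose otherwise. Then there are a rational $c$, a function $f\in C_c^\infty(c-|\mu|,c+|\mu|)$, and a tame vector $\varphi\ne0$ with $f(h)\varphi=\varphi$. Let $h^c$ be the operator with $q\equiv c$. It has no spectrum in $(c-|\mu|,c+|\mu|)$, so $f(h^c)=0$.

Let $b_l$ be the indicator function of $\{t_l\le|t|\le t_l+1\}$. Write $f=f_l+r_l$, with $\operatorname{supp}\hat f_l\subset[-l+2,l-2]$ and $r_l\to0$ in the Schwartz space. Finite propagation gives $b_lf_l(h)=b_lf_l(h^c)$, and hence
$$b_lf(h)=b_lr_l(h)-b_lr_l(h^c).$$
The local estimate in Lemma 1 bounds $\|b_l(h+i)^{-1}\|_2$ and $\|b_l(h^c+i)^{-1}\|_2$ uniformly in $l$, because the coefficients near $\operatorname{supp}b_l$ do not depend on $l$. Thus $\|b_lf(h)\|_2\to0$.

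Let $\zeta_l$ be a cutoff equal to $1$ for $|t|\le t_l$ and to $0$ for $|t|\ge t_l+1$, with $|\zeta_l'|\le2$. Put $\varphi_s=e^{-ish}\varphi$. The function $\langle\varphi_s,\zeta_l\varphi_s\rangle$ tends to $0$ by (2), and its derivative is $\langle\varphi_s,\sigma_3\zeta_l'\varphi_s\rangle$. By (1),
$$\langle\varphi,\zeta_l\varphi\rangle\le2\int\|b_lf(h)\varphi_s\|^2ds\le2C_\varphi\|b_lf(h)\|_2^2\to0.$$
The left side tends to $\|\varphi\|^2$, a contradiction.

(2) Put $\Lambda=t-\lambda+\mu\sigma_1$. The equation reads $\psi'=-i\sigma_3\Lambda\psi$, which gives $\langle\psi,\Lambda\psi\rangle'=|\psi|^2$ pointwise. For large $t$ we have $0<\Lambda\le2t$. So if $\psi\ne0$, then $\langle\psi,\Lambda\psi\rangle$ is eventually bounded below by a positive constant, and $|\psi|^2\ge\text{const}/t$. ∎

**Proposition 7.** *Suppose that $\hat D$ has symbol $\hat\gamma$ and equals $-i\Gamma\partial_t+A+q(t)$ for large $t$, where $A$ is an odd symmetric operator on $N$ with symbol $\beta\gamma_0$.*

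1. *If $q=q_*$, the a.c. multiplicity of $\hat D$ is at most $\dim\ker A^+$ almost everywhere.*
2. *If $q(t)=t$, then $\hat D$ has no eigenvalues.*

*Proof.* Let $D_0=-i\Gamma\partial_t+A+q(t)$ on $\mathbb R\times N$. The eigenspaces of $A^2$ split $D_0$ into three kinds of summand:

- operators $h$ with $\mu\ne0$;
- $\dim\ker A^+$ copies of $-i\partial_t+q$;
- $\dim\ker A^-$ copies of $i\partial_t+q$.

Up to a phase, $e^{-isD_0}$ translates to the right on the second kind and to the left on the third.

(1) By Lemma 6(1), the a.c. subspace of $D_0$ consists of the last two kinds of summand. Let $\chi(t)$ be a cutoff supported where $\hat D=D_0$ and equal to $1$ for large $t$. Regard it as a map $I:L^2(\Omega^\circ)\to L^2(\mathbb R\times N)$.

Pearson's theorem ([Pe]; [RS, Theorem XI.7]) states the following. If $H_1,H_2$ are self-adjoint, $I'$ is bounded, and $H_2I'-I'H_1$ is trace class, then $e^{isH_2}I'e^{-isH_1}$ converges strongly on the a.c. subspace of $H_1$ as $s\to\pm\infty$.

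Take $I'=If(\hat D)$ with $f\in C_c^\infty(\mathbb R)$. Then $D_0I'-I'\hat D=-i\Gamma\chi'f(\hat D)$ is trace class by Lemma 1. Hence
$$W=\lim_{s\to+\infty}e^{isD_0}Ie^{-is\hat D}$$
exists on the a.c. subspace of $\hat D$, and intertwines $\hat D$ with $D_0$. It is isometric by (2), because $1-\chi^2$ has compact support in $\Omega^\circ$.

The range of $W$ lies in the a.c. subspace of $D_0$. It is orthogonal to every left-moving $\psi$, because $I^*e^{-isD_0}\psi\to0$. So the a.c. part of $\hat D$ embeds in $\dim\ker A^+$ copies of $-i\partial_t+q\cong-i\partial_t$.

(2) Expand an $L^2$ eigensection in modes on the end. The modes with $\mu\neq0$ vanish by Lemma 6(2). The kernel modes have constant modulus, so they vanish too. Unique continuation finishes the proof. ∎

## 6. Proof of Theorem B

Part (1) is Theorem A, applied to $D+V$ and to a sequence of partitions with $|k(N)|\to m(D)$. We prove part (2).

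**Two semicontinuous functionals.** Given a self-adjoint operator $H$ and vectors $\varphi_1,\dots,\varphi_d$, consider the matrix measure $\rho(B)=(\langle\varphi_a,1_B(H)\varphi_b\rangle)_{a,b}$. Let $\rho'$ be the density of its a.c. part. Put $\Psi(X)=(\det X)^{1/(2d)}$ and
$$\Phi(\rho)=\int\Psi(\rho'(\lambda))\,\wp_1(\lambda)\,d\lambda.$$
For $d=1$, put also $\Phi_{\rm pp}(\rho)=\sum_\lambda\rho(\{\lambda\})^2$.

The matrix $\rho'(\lambda)$ is the Gram matrix of the vectors $\varphi_a(\lambda)\in\mathcal H_\lambda$. So the a.c. multiplicity is less than $d$ almost everywhere if and only if $\Phi=0$ for all $d$-tuples from a countable dense set. Likewise, $H$ has no eigenvalues if and only if $\Phi_{\rm pp}=0$ on a dense set.

**Lemma 8.** *$\Phi$ and $\Phi_{\rm pp}$ are upper semicontinuous under weak convergence of measures.*

*Proof.* For $0<\varepsilon<1$, put $\Phi_\varepsilon(\rho)=\int\Psi(\wp_\varepsilon*\rho)\,\wp_{1-\varepsilon}\,d\lambda$. This is continuous in $\rho$ by dominated convergence.

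The function $\Psi$ is increasing and concave on positive semidefinite matrices. So $\Psi(\wp_\varepsilon*\rho)\ge\wp_\varepsilon*\Psi(\rho')$, and hence $\Phi_\varepsilon\ge\Phi$. As $\varepsilon\to0$, Fatou's theorem gives $\Psi(\wp_\varepsilon*\rho)\to\Psi(\rho')$ almost everywhere. These functions are bounded in $L^2$, since $\Psi(X)^2\le\operatorname{tr}X$, so they also converge weakly in $L^2$. Since $\wp_{1-\varepsilon}\to\wp_1$ in $L^2$, we get $\Phi=\inf_\varepsilon\Phi_\varepsilon$.

Similarly,
$$\Phi_{\rm pp}(\rho)=\inf_{\varepsilon>0}\iint\frac{\varepsilon^2}{\varepsilon^2+(x-y)^2}\,d\rho(x)\,d\rho(y)$$
is an infimum of continuous functionals. ∎

**Openness.** Fix a countable $L^2$-dense subset of $C_c^\infty(M;S)$. Suppose first that $m=m(D)$ is finite. Choose $d=m+1$ vectors from this set, and let $\rho_V$ be their matrix measure for $D+V$.

All the operators $D+V$ have the core $C_c^\infty$. So convergence in $\mathcal V$ implies strong resolvent convergence, and hence weak convergence of $\rho_V$. By Lemma 8, the set
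$$\mathcal O=\{V:\Phi(\rho_V)<\eta\}$$
is open for every $\eta>0$.

**Density.** Let $V_0\in\mathcal V$, and let $K$ be any compact set containing the supports of the chosen vectors. It suffices to find $V\in\mathcal O$ equal to $V_0$ on $K$.

Choose a compact connected smooth domain $\Omega$ with $K\subset\Omega^\circ$, such that each component of $M\setminus\Omega^\circ$ has connected boundary. This can always be arranged. If a component has two boundary components, join them by an arc in that component and add a thickening of the arc to $\Omega$. Each such step lowers the number of components of $\partial\Omega$.

Let $k_1,\dots,k_p$ be the indices of the components of $\partial\Omega$, taken with the outward normal. The union of those complementary components with $k_i>0$ is either empty or the positive side of a partition. Therefore
$$\sum_i\max(k_i,0)\le m.$$
Applying Lemma 5 on each component gives an operator $A$ on $\partial\Omega$ with symbol $\beta\gamma_0$ and $\dim\ker A^+=\sum_i\max(k_i,0)$.

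By patching potentials, choose $\hat D$ with symbol $\hat\gamma$ that equals $D+V_0$ near $K$ and equals $-i\Gamma\partial_t+A+q_*$ for large $t$. By Proposition 7(1), its a.c. multiplicity is at most $m$. So the matrix measure $\hat\rho$ of our $m+1$ vectors satisfies $\Phi(\hat\rho)=0$.

Proposition 4, applied to $D+V_0$, gives potentials $V_j$ vanishing on $K$ such that the Stieltjes transforms of $\rho_{V_0+V_j}$ converge to that of $\hat\rho$. The total masses agree, so the measures converge weakly. By Lemma 8, $\Phi(\rho_{V_0+V_j})\to0$. Thus $\mathcal O$ is dense.

The same argument with $q(t)=t$ and Proposition 7(2) shows that $\{V:\Phi_{\rm pp}(\rho_V)<\eta\}$ is open and dense for each single vector. This does not require $m<\infty$.

**Conclusion.** Intersect all these open dense sets, over the countably many choices of vectors and over $\eta=1/l$. By Baire's theorem, a generic $D+V$ has no eigenvalues and has a.c. multiplicity at most $m$; the latter condition is vacuous when $m=\infty$. By part (1), the multiplicity is exactly $m$ almost everywhere on $\mathbb R$. So the a.c. part is unitarily equivalent to $(-i\,d/dx)^{\oplus m}$.

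For the last assertion, exhaust $M$ by domains $\Omega_l$ as above. Choose a locally finite family of closed boundary collars $C_l\subset\Omega_l$ of arbitrarily small total volume. Run the argument in the closed subspace of potentials supported in $\bigcup_lC_l$, taking $\Omega=\Omega_l$ and $K=\overline{\Omega_l\setminus C_l}$. The potentials $V_j$ of Proposition 4 lie in this subspace. ∎

## 7. Proof of Theorem C

(1) If $M$ has one end, then one side of every partition is compact. We may then take $\chi$ constant in Lemma 2, so $m(D)=0$. By Theorem B, a generic $D+V$ has purely singular continuous spectrum on every one-ended complete manifold, and in particular on $\mathbb R^3$.

The $3$-partitioned index of the Weyl operator is $\pm1$ [Si, SZ]. So its coarse index in $K_1(C^*(\mathbb R^3))$, which depends only on the symbol, is nonzero. A spectral gap would make an odd coarse index vanish. Hence the spectrum is $\mathbb R$ for every $V$.

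(2) By Siegel's theorem, the partitioned index is the higher index of the Dirac operator of $T^2$. This is the Bott class in $K_0(C_r^*\mathbb Z^2)$, up to sign, and so it is nonzero.

By Bloch decomposition, the lift of $D+V$ is the direct integral of the operators $D+\gamma(\kappa)+V$ on $M=T^2\times\mathbb R$. Here $\kappa$ runs over a fundamental cell of constant one-forms on $T^2$. For a test vector $\varphi$, let $\rho_{V,\kappa}$ be the corresponding spectral measure, and put
$$\bar\Phi(V)=\int\Phi(\rho_{V,\kappa})\,d\kappa.$$
The integrand is at most $\|\wp_1\|_{L^2}\|\varphi\|$. So $\bar\Phi$ is upper semicontinuous, by Lemma 8 and Fatou's lemma.

Repeat the density argument of §6 with $\Omega=T^2\times[-R,R]$, $A=\beta D_{T^2}$ and $q=q_*$. Adding $\gamma(\kappa)$ to $D$ and $\hat\gamma(\kappa)$ to $\hat D$ adds $u_j^*\gamma(\kappa)u_j$ to both sides of (6). So the same potentials $V_j$ work for all $\kappa$.

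The cross-sectional operator $\beta(D_{T^2}+\gamma(\kappa))$ is invertible for almost every $\kappa$. Propositions 4 and 7, Lemma 8 and dominated convergence therefore give $\bar\Phi(V_0+V_j)\to0$.

By Baire's theorem, for generic $V$ almost every fibre operator has purely singular spectrum. By Fubini's theorem, the joint spectral measures of $\mathbb Z^2\times\mathbb R$ are then singular with respect to $d\kappa\,d\lambda$. This says that $\mathcal H_{\rm reg}=0$. ∎

**Scope.** The potentials in Theorem B are not required to be bounded. We do not decide whether the converse holds with bounded potentials, or on every infinite cover.
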